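# Optimized Schwarz methods with two-sided Robin conditions on general interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the best convergence rate of the non-overlapping Schwarz method with two different Robin parameters on interfaces that need not be straight. Fourier analysis predicts the convergence factor $1-O(h^{1/4})$, where $h$ is the mesh size. We show that the order of the true optimum is decided by one matrix inequality between the two Schur complements, which need not commute. The prediction is correct on $C^{1,\alpha}$ interfaces with $\alpha\ge 1/2$, while for $\alpha<1/2$ the sharp exponent is $(1-\alpha)/2$. If the interface has a corner, no pair of parameters improves on the exponent $1/2$, and the parameters given by Fourier analysis make the iteration diverge on fine meshes.

## 1 Introduction

Robin transmission conditions were introduced by Lions [13] to obtain a Schwarz method that converges without overlap. In optimized Schwarz methods [8], their parameters are selected by solving a min-max problem for the convergence factor, which is computed by Fourier analysis along a straight interface. With the same parameter in both subdomains, the optimized factor is $1-O(h^{1/2})$. Gander [8] showed that two different parameters, $p\sim h^{-3/4}$ and $q\sim h^{-1/4}$, give $1-O(h^{1/4})$ at the same cost per iteration. Such *two-sided* conditions have since been used for the Helmholtz equation [10] and for discontinuous coefficients [9], and the optimization has been extended to circular interfaces [11].

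On general interfaces, the theory is well developed when both subdomains use the same condition. The factor $1-O(h^{1/2})$ was established in [17, 14] and shown to be sharp in [22], and second order conditions were treated in [15]. In this case, the iteration operator is a product of two contractions. With two-sided conditions, one of the two factors has norm of order $p/q\gg1$, and convergence depends on a cancellation between operators that do not commute.

Few works address different parameters on general subdomains. Dubois and Lui [7] derived estimates for discontinuous coefficients. Chen, Xu and Zhang [4] obtained mesh-independent convergence for a modified method with a relaxation step. Special conditions at corners were designed in [5]. None of these results gives the exponent $1/4$ and, to our knowledge, its validity outside separable geometries has remained open.

In this work, we settle this question for two subdomains and quasi-uniform meshes, with no symmetry assumption on either. The optimal convergence factor $\rho$ behaves as follows.

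| Interface | Order of $1-\rho$ |
|---|---|
| $C^{1,\alpha}$, $\alpha\ge1/2$ | $h^{1/4}$ |
| $C^{1,\alpha}$, $0<\alpha<1/2$ | at least $h^{(1-\alpha)/2}$, attained by some interfaces |
| with a corner or an edge | $h^{1/2}$ |

The last line also applies to a square cut by an oblique straight line through two opposite sides.

The proof rests on a noncommutative counterpart of the three equioscillation points of [8]. The two endpoints of the frequency range still control all eigenvalues off the negative real axis. The interior maximum is replaced by a matrix inequality, which compares the two subdomains at the length scale $\sqrt h$. We use parallel sums [1] and disc inequalities of the kind that underlie scaled relative graphs [18]. The comparison of subdomains by reflection comes from the theory of sign-changing transmission problems [3, 16], where the angle ratio that we meet at corners is also well known [6, 3].

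Section 2 introduces the problem and the method. Section 3 analyzes the spectrum of the iteration operator and solves the min-max problem up to constants. Section 4 derives the rates for each class of interfaces.

## 2 Setting and formulation of the two-sided Schwarz method

Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a bounded Lipschitz polygon or polyhedron. A Lipschitz hypersurface $\Gamma$, either closed or with Lipschitz boundary on $\partial\Omega$, splits it into two Lipschitz subdomains $\Omega_1,\Omega_2$ with outward normals $n_1,n_2$. For fixed $\eta>0$, we consider
$$(\eta-\Delta)U=f\ \text{ in }\Omega,\qquad U=0\ \text{ on }\partial\Omega .$$
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\Gamma)$, and set
$$X_i=\{U\in H^1(\Omega_i):U=0\text{ on }\partial\Omega\cap\partial\Omega_i\},\qquad a_i(U)=\int_{\Omega_i}|\nabla U|^2+\eta U^2 .$$
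Both spaces have the same trace space $\Lambda$ on $\Gamma$, namely $H^{1/2}(\Gamma)$ or $H^{1/2}_{00}(\Gamma)$. The energies $s_i(u)=\min\{a_i(U):U\in X_i,\ U|_\Gamma=u\}$ are equivalent to $\|u\|_\Lambda^2$ (see, e.g., [21]).

We use continuous linear finite elements on shape-regular, quasi-uniform meshes of size $h$ that resolve $\Gamma$. If $\Gamma$ is curved, the mesh and the shape functions are transported from a simplicial mesh by a homeomorphism $F_h$ of $\overline\Omega$. We assume that $F_h$ is bi-Lipschitz uniformly in $h$ and equals the identity outside a *layer* of width $O(h)$ around $\Gamma$.

Let $X_{i,h}\subset X_i$ be the resulting spaces and $W_h$ their common trace space, of dimension $N\asymp h^{1-d}$. Throughout, $h$ is sufficiently small, the constants $c,C>0$ are independent of $h$, and $\asymp$ denotes equivalence up to such constants.

The Schur complements $S_i$ are the symmetric operators on $W_h$ defined by
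$$\langle S_iu,u\rangle=\min\{a_i(V):V\in X_{i,h},\ V|_\Gamma=u\}.$$
If $g_h\in W_h$ is the $L^2$ projection of $g\in L^2(\Gamma)$ and $\nu\ge0$, then
$$\langle (S_i+\nu)^{-1}g_h,g_h\rangle=\max_{V\in X_{i,h}}\big\{2\langle g,V\rangle-a_i(V)-\nu\|V\|^2\big\}.\tag{1}$$
Inequalities between operators are meant in the sense of quadratic forms.

**Lemma 1.** *There is $K\ge1$, independent of $h$, such that for $i=1,2$*
$$K^{-1}\le S_i\le K/h,\qquad \lambda_{\min}(S_i)\le K,\qquad K^{-1}S_1\le S_2\le KS_1,$$
*and fewer than $N/2$ eigenvalues of $S_i$ lie below $1/(Kh)$.*

*Proof.* The Scott–Zhang interpolant [20] is $H^1$-stable and preserves discrete traces, so $\langle S_iu,u\rangle\asymp\|u\|_\Lambda^2$ on $W_h$. This gives the lower bound and the equivalence of $S_1$ and $S_2$. Extension by zero nodal values gives $S_i\le K/h$, and interpolation of a fixed bump function bounds $\lambda_{\min}(S_i)$.

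Next, cover $\Gamma$ by at most $Ct^{1-d}$ surface balls of radius $t$ with bounded overlap. If $u$ has zero mean on each of them, the fractional Poincaré inequality gives $\|u\|^2\le Ct\langle S_iu,u\rangle$. Hence at most $Ct^{1-d}$ eigenvalues lie below $c/t$. Take for $t$ a large multiple of $h$. ∎

### 2.1 The two-sided Robin iteration

Given $p,q>0$, the method solves the equation alternately in $\Omega_1$ and $\Omega_2$ with the transmission conditions
$$(\partial_{n_1}+p)U_1^n=(\partial_{n_1}+p)U_2^{n-1},\qquad(\partial_{n_2}+q)U_2^n=(\partial_{n_2}+q)U_1^n\quad\text{on }\Gamma .$$
As usual, discrete normal derivatives are variational residuals. The traces $u_i^n$ of the errors then satisfy
$$(S_1+p)u_1^n=(p-S_2)u_2^{n-1},\qquad (S_2+q)u_2^n=(q-S_1)u_1^n .$$
Thus the Robin data $(S_1+p)u_1^n$ are propagated by
$$T=BA,\qquad A=(S_1-q)(S_1+p)^{-1},\qquad B=(S_2-p)(S_2+q)^{-1}.$$
The convergence factor $\rho=\rho(p,q)$ is the spectral radius of $T$. We study the min-max problem through the quantities
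$$\gamma_{12}=1-\inf_{p\ge q>0}\rho(p,q),\qquad \gamma_{21}=1-\inf_{q\ge p>0}\rho(p,q),\qquad\gamma=\max\{\gamma_{12},\gamma_{21}\}.$$
Exchanging the subdomains and the parameters turns $BA$ into $AB$ and leaves $\rho$ unchanged. It therefore suffices to treat $p\ge q$, and we write $\mu=q/p$.

## 3 Analysis of the two-sided Schwarz method

This section uses only Lemma 1, so its results also hold for variable or discontinuous coefficients. They are expressed through comparison inequalities of the form
$$(S_2+\nu)^{-1}\le\theta S_1^{-1}+\tau ,\tag{2}$$
which become weaker as $\theta$, $\nu$ or $\tau$ increases.

### 3.1 Characterization of the spectrum

If $S_1=S_2$, the eigenvalues of $T$ are the values of the Fourier convergence factor
$$\rho_F(k)=\frac{(k-q)(k-p)}{(k+p)(k+q)}$$
on the spectrum of $S_1$. The following result replaces this formula in the general case.

**Proposition 1.** *Let $p\ge q>0$.*

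*(a) For $\ell>\mu$, let $G(\ell)=\theta S_1^{-1}+\tau-(S_2+\nu)^{-1}$, where*
$$\theta=\frac{(\ell-\mu)^2}{\ell(1+\mu)^2},\qquad \nu=\frac{q(1+\ell)}{\ell-\mu},\qquad \tau=\frac{(1+\ell)(\ell-\mu)}{p\,\ell(1+\mu)^2}.\tag{3}$$
*Then $-\ell$ is an eigenvalue of $T$ if and only if $G(\ell)$ is singular. If $\rho<\ell$, then (2) holds with the coefficients (3).*

*(b) A number $\lambda\in(0,1)$ is an eigenvalue of $T$ if and only if $H(\lambda)=\operatorname{diag}(S_1,S_2)-M(\lambda)\otimes I$ is singular, where*
$$M(\lambda)=\frac1{1-\lambda}\begin{pmatrix}\lambda p+q&\sqrt\lambda\,(p+q)\\ \sqrt\lambda\,(p+q)&p+\lambda q\end{pmatrix},\qquad\det M(\lambda)=pq .$$

*(c) Let $k_-\le S_i\le k_+$ and $0<k_-\le q\le p\le k_+$. Every eigenvalue $\lambda\notin(-\infty,0)$ of $T$ satisfies $|\lambda|\le\max\{\rho_F(k_-),\rho_F(k_+)\}$.*

*Proof.* For every real $\ell$,
$$(S_2+q)(T+\ell)(S_1+p)=(1+\ell)(S_2S_1+pq)+(\ell p-q)S_2+(\ell q-p)S_1 .\tag{4}$$

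(a) The coefficients (3) satisfy
$$\frac\theta\tau=\frac{\ell p-q}{1+\ell},\qquad \frac{\nu\theta}\tau=pq,\qquad \nu-\frac1\tau=\frac{\ell q-p}{1+\ell}.$$
Hence (4) equals $\frac{1+\ell}{\tau}(S_2+\nu)G(\ell)S_1$, which proves the first claim. Since $\theta\to\infty$ as $\ell\to\infty$, the symmetric operator $G$ is positive definite for large arguments. If $\rho<\ell$, it is nonsingular on $[\ell,\infty)$, and so $G(\ell)>0$.

(b) For $\ell=-\lambda$, expression (4) equals $(1-\lambda)[(S_2-M_{22})(S_1-M_{11})-M_{12}^2]$. The determinant of the bracket is $\det H(\lambda)$, because the off-diagonal blocks of $H(\lambda)$ are scalar.

(c) The spectra of $A$ and $B$ lie in $[-A_-,A_+]$ and $[-B_-,B_+]$, where
$$A_\pm=\frac{|k_\pm-q|}{k_\pm+p},\qquad B_\pm=\frac{|k_\pm-p|}{k_\pm+q},\qquad A_\pm B_\pm=\rho_F(k_\pm).$$
Let $Tu=\lambda u$, with $u$ complex and $\|u\|=1$. Set $x=Au$ and $t=\langle Au,u\rangle\in[-A_-,A_+]$. Then $Bx=\lambda u$, and $\lambda t=\langle Bx,x\rangle$ is real.

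From $(A+A_-)(A-A_+)\le0$ we get $\|x\|^2\le(A_+-A_-)t+A_+A_-$. The same inequality for $B$, applied to $x$, now gives
$$|\lambda|^2\le(B_+-B_-)\lambda t+B_+B_-\big[(A_+-A_-)t+A_+A_-\big].\tag{5}$$
If $\lambda$ is not real, then $t=0$ and $|\lambda|^2\le\rho_F(k_-)\rho_F(k_+)$. If $\lambda>0$, the right-hand side of (5) is affine in $t$, so (5) also holds at $t=A_+$ or at $t=-A_-$. At these points it reads $(\lambda-A_\pm B_\pm)(\lambda+A_\pm B_\mp)\le0$, and the claim follows. ∎

### 3.2 Optimization of the convergence factor

We first give a sufficient condition for fast convergence, and then necessary ones.

**Proposition 2.** *Let $q\ge1/K$, $p\le K/h$ and $\mu\le2^{-10}$. Suppose that*
$$(S_2+q/2)^{-1}\le(1+m)S_1^{-1}+\frac1{2p}\tag{6}$$
*for some $m\ge-1/4$ such that $\ell_0:=1+m-\sqrt\mu/4\le1$. Then*
$$\rho\le\max\Big\{1-\frac1{Kq},\ \ell_0,\ 1-\frac{ph}K\Big\}.\tag{7}$$

*Proof.* We have $\rho_F(1/K)\le1-1/(Kq)$ and $\rho_F(K/h)\le1-ph/K$. By Proposition 1, it remains to show that $G(\ell)>0$ for all $\ell\ge\ell_0$.

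Let $X$ be the right-hand side of (6), so that $(S_2+q)^{-1}\le(X^{-1}+q/2)^{-1}$. For $x,y>0$ and $\kappa\in[0,1]$, the Cauchy–Schwarz inequality gives
$$(x^{-1}+y)^{-1}\le(1-\kappa)^2x+\kappa^2/y .$$
We apply this to $X$ with $y=q/2$ and $\kappa=\sqrt\mu/2$. Since $1+m\ge3/4$, we obtain
$$(S_2+q)^{-1}\le\big(1+m-\tfrac38\sqrt\mu\big)S_1^{-1}+\frac1p .$$
For $\ell\ge\ell_0>0.74$, the coefficients (3) satisfy $\nu\ge q$ and $\tau>3/(2p)$. Moreover, $\theta$ increases with $\ell$, so
$$\theta\ge(\ell_0-2\mu)(1-2\mu)\ge\ell_0-4\mu\ge1+m-\tfrac38\sqrt\mu ,$$
where the last step uses $\sqrt\mu\le1/32$. Hence $G(\ell)>0$. ∎

**Proposition 3.** *If $p\ge q$ and $\rho<1-\delta$ with $0<\delta\le1/4$, then*
$$p\ge\frac{\delta}{4K^2h},\qquad q\le\frac{64K^6}{\delta}.$$

*Proof.* Let $e=1-\lambda\in(0,\delta]$. The trace of $M(\lambda)$ lies in $[p/e,4p/e]$ and its determinant is $pq$. Its eigenvalues therefore satisfy
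$$\frac p{2e}\le\kappa_+\le\frac{4p}e,\qquad \frac{qe}4\le\kappa_-\le2qe .$$
Let $n(x)$ be the number of eigenvalues of $S_1$ below $x$, and $\iota$ the number of negative eigenvalues of $H(\lambda)$. Comparing $\operatorname{diag}(S_1,S_2)$ with $K^{\pm1}\operatorname{diag}(S_1,S_1)$ gives
$$n(\kappa_+/K)+n(\kappa_-/K)\le\iota\le n(K\kappa_+)+n(K\kappa_-).\tag{8}$$
For small $e$, both bounds equal $N$. By Proposition 1(b), $H(\lambda)$ is nonsingular for all $e\in(0,\delta]$, so $\iota=N$ on this whole interval.

Take $e=\delta$. Then (8) gives $n(K\kappa_+)\ge N/2$. By Lemma 1, $K\kappa_+>1/(Kh)$, which is the bound on $p$.

Now take $e=\delta/(16K^4)$. The bound on $p$ gives $\kappa_+/K\ge2K/h$, so $n(\kappa_+/K)=N$. Then (8) forces $n(\kappa_-/K)=0$. Thus $qe/4\le\kappa_-\le K\lambda_{\min}(S_1)\le K^2$, which is the bound on $q$. ∎

Let $\delta_{12}$ be the largest $\delta\in(0,1/4]$ such that
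$$(S_2+\delta^{-1})^{-1}\le(1-\delta)S_1^{-1}+\frac h\delta .\tag{9}$$
The value $\delta=\sqrt h$ always satisfies (9), so $\delta_{12}\ge\sqrt h$. We define $\delta_{21}$ by exchanging $S_1$ and $S_2$.

**Theorem 1.** *We have $\gamma_{12}\asymp\delta_{12}$ and $\gamma_{21}\asymp\delta_{21}$, with constants that depend only on $K$. The order of $\gamma_{12}$ is attained by*

- *$p=\delta_{12}/(2h)$ and $q=2/\delta_{12}$, if $\delta_{12}\ge64\sqrt h$;*
- *$p=q=h^{-1/2}$ otherwise.*

*Proof.* In the first case, (9) is (6) with $m=-\delta_{12}$, and $\mu\le2^{-10}$. Proposition 2 gives $\rho\le1-\delta_{12}/(2K)$. In the second case, $A$ and $B$ have norm at most $1-\sqrt h/K$, so $\rho\le1-\delta_{12}/(64K)$.

Conversely, let $0<\delta<\min\{\gamma_{12},1/4\}$, and choose $p\ge q$ with $\rho<1-\delta$. If $\delta\le32K^4\sqrt h$, then $\delta\le32K^4\delta_{12}$. Otherwise, Proposition 3 gives $\mu\le256K^8h/\delta^2\le1/4$. Proposition 1(a) with $\ell=1-\delta$ then yields (2) with
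$$\theta\le1-\delta,\qquad \nu\le4q\le\frac{256K^6}\delta,\qquad \tau\le\frac2p\le\frac{8K^2h}\delta .$$
Hence $\delta/(256K^6)$ satisfies (9). In both cases $\delta\le C\delta_{12}$. Since $\gamma_{12}\le1$, this proves $\gamma_{12}\le C\delta_{12}$. ∎

**Remark 1.** Although $T$ need not be normal, its transient growth is at most polynomial in $1/h$. If the bound (7) equals $1-\delta$ with $\delta\ge h$, then
$$\|T^n\|\le h^{-16}(1-\delta/2)^n\quad\text{for all }n .$$
Hence $O(\delta^{-1}\log(1/h))$ iterations reduce the error by any fixed power of $h$.

By Cauchy's formula, it suffices to exclude $\|Tu-\lambda u\|\le\varepsilon^2$ for $\|u\|=1$, $|\lambda|=1-\delta/2$ and $\varepsilon=h^8$. Suppose that this holds. Since $\|A\|\le1$ and $\|B\|\le C/h$, we have $\|Au\|\ge ch$. With $t=\langle Au,u\rangle$, we also have $|t\operatorname{Im}\lambda|\le\varepsilon^2$.

Set $(A',\lambda')=(A,\operatorname{Re}\lambda)$ if $|t|\ge\varepsilon$, and $(A',\lambda')=(A-t,\lambda)$ otherwise. Then $\langle\lambda'u,A'u\rangle$ is real and $\|BA'u-\lambda'u\|\le C\varepsilon/h$. A correction of rank two therefore gives a Hermitian $B'$ with $B'A'u=\lambda'u$ and $\|B'-B\|\le C\varepsilon/h^2$.

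The operators $A',B'$ correspond to the Hermitian operators
$$S_1'=(p+q)(1-A')^{-1}-p,\qquad S_2'=(p+q)(1-B')^{-1}-q,$$
which satisfy $\|S_i'-S_i\|\le Ch^3$. This changes $K$, $m$ and the last term of (6) by relative or absolute amounts $O(h^3)$. The proof of Proposition 2 tolerates the last change, because $\tau>3/(2p)$. Thus $|\lambda'|\le1-\delta+Ch^3$, a contradiction.

## 4 Convergence rates on curved and polygonal interfaces

### 4.1 Interfaces of class $C^{1,\alpha}$

Let $0<\alpha\le1$. We call $\Gamma$ a *$C^{1,\alpha}$ interface* in either of two cases:

- $\Gamma$ is a closed $C^{1,\alpha}$ hypersurface contained in $\Omega$;
- $\Omega$ is a box, and reflections in its faces turn $\Gamma$ into a closed $C^{1,\alpha}$ hypersurface of a flat torus, so that $\Gamma$ meets $\partial\Omega$ orthogonally.

In the second case, we extend all functions oddly and prove the continuous estimates on the torus. Minimal extensions of odd data are odd, so the estimates carry over to the box.

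**Lemma 2.** *On a $C^{1,\alpha}$ interface, for all $u\in\Lambda$ and $0<t\le1$,*
$$s_1(u)\le(1+Ct^\alpha)s_2(u)+Ct^{\alpha-1}\|u\|^2,$$
*and the same holds with the indices exchanged.*

*Proof.* Let $U\in X_2$ be the minimal extension of $u$, and let $d_\Gamma$ be the distance to $\Gamma$. We first prove a weighted estimate.

Let $D$ be the component containing $\Omega_2$ of a large ball with $\Gamma$ removed. On the torus, let $D$ be the reflected $\Omega_2$. Let $-\Delta\psi=1$ in $D$ and $\psi=0$ on $\partial D$. Then $\psi\in C^1(\overline D)$ by [12, Theorem 8.34]. Hopf's lemma holds in $C^{1,\alpha}$ domains [2], so $\psi\ge c\,d_\Gamma$ in $\Omega_2$. Testing the equation for $U$ with $\psi U$ gives
$$\int_{\Omega_2}\psi(|\nabla U|^2+\eta U^2)+\frac12\int_{\Omega_2}U^2=\frac12\int_\Gamma|\partial_{n_2}\psi|\,u^2 .$$
Consequently,
$$\int_{\Omega_2}\big(d_\Gamma|\nabla U|^2+U^2\big)\le C\|u\|^2.\tag{10}$$

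Next, we construct a reflection across $\Gamma$. Extend $n_1$ to a $C^{\alpha}$ vector field, and let $n^{(y)}$ be its mollification at scale $y>0$. Then $|n^{(y)}-n_1|\le Cy^\alpha$, and the derivatives of $n^{(y)}$ in $x$ and $y$ are $O(y^{\alpha-1})$. The map
$$\Psi(x,y)=x+y\,n^{(|y|)}(x),\qquad x\in\Gamma,$$
is therefore $C^1$, and its differential is an isometry up to $O(|y|^\alpha)$. For small $y_0$, it is a diffeomorphism from $\Gamma\times(-y_0,y_0)$ onto a collar of $\Gamma$. The reflection $\Phi:\Psi(x,y)\mapsto\Psi(x,-y)$ fixes $\Gamma$ and exchanges its two sides, and $D\Phi$ is orthogonal up to $O(d_\Gamma^\alpha)$.

Let $\chi$ be a fixed cutoff supported in the collar, with $0\le\chi\le1$ and $\chi=1$ near $\Gamma$. The function $\chi\,(U\circ\Phi)\in X_1$ has trace $u$. Since $d_\Gamma\ge c$ wherever $\nabla\chi\ne0$, we obtain
$$s_1(u)\le\int_{\Omega_2}(1+Cd_\Gamma^\alpha)|\nabla U|^2+C\int_{\Omega_2}U^2 .$$
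We conclude with $d_\Gamma^\alpha\le t^\alpha+t^{\alpha-1}d_\Gamma$ and (10). ∎

**Theorem 2.** *Let $\Gamma$ be a $C^{1,\alpha}$ interface and $\beta=\max\{1/4,(1-\alpha)/2\}$.*

- *For every sufficiently large fixed $L$, the parameters $p=L^{-1}h^{\beta-1}$ and $q=Lh^{-\beta}$ give $\rho\le1-ch^\beta$.*
- *If $\alpha>1/2$, any parameters $p\asymp h^{-3/4}$ and $q\asymp h^{-1/4}$ give $\rho\le1-ch^{1/4}$. This includes the parameters obtained by Fourier analysis in [8].*

*Both statements also hold with $p$ and $q$ exchanged.*

*Proof.* For $g\in W_h$, let $U\in X_1$ and $U_h\in X_{1,h}$ maximize $2\langle g,V\rangle-a_1(V)$ over these two spaces. The maxima are $a_1(U)$ and $\langle S_1^{-1}g,g\rangle$. By Galerkin orthogonality, they differ by $a_1(U-U_h)$.

We use the following regularity result [19]. On a bounded Lipschitz domain, an $H^1$ function with Laplacian in $L^2$, and with either zero trace or normal derivative in $L^2$, belongs to $H^{1+s}$ for every $s<1/2$, with the corresponding estimate. After a partition of unity that separates $\Gamma$ from $\partial\Omega$, this gives $\|U\|_{H^{7/5}(\Omega_1)}\le C\|g\|$.

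Away from the layer, the Scott–Zhang interpolant of $U$ has $H^1$ error at most $Ch^{2/5}\|U\|_{H^{7/5}}$. On the elements in or next to the layer, stability bounds the error by the $L^2$ norm of $\nabla U$ on a slightly wider layer. By the fractional Hardy inequality, this norm is also at most $Ch^{2/5}\|U\|_{H^{7/5}}$. Hence
$$a_1(U)\le\langle S_1^{-1}g,g\rangle+Ch^{4/5}\|g\|^2 .$$

Now apply Lemma 2 with $t=\sqrt h$, and set $m=Ch^{\alpha/2}$ and $\nu=Ch^{(\alpha-1)/2}$. By (1),
$$\langle(S_2+\nu)^{-1}g,g\rangle\le\sup_{u\in\Lambda}\Big\{2\langle g,u\rangle-\frac{s_1(u)}{1+m}\Big\}=(1+m)\,a_1(U).$$
We have proved
$$(S_2+\nu)^{-1}\le(1+m)S_1^{-1}+Ch^{4/5}.\tag{11}$$

For all parameters in the statement, $ph^{4/5}\to0$ and $\mu\to0$. Thus (11) implies (6) as soon as $q\ge2\nu$. If also $\sqrt\mu\ge8m$, Proposition 2 gives
$$1-\rho\ge\min\Big\{\frac1{Kq},\ \frac{\sqrt\mu}8,\ \frac{ph}K\Big\}.$$
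Here $q\asymp h^{-\beta}$ and $\sqrt\mu\asymp h^{1/2-\beta}$. Since $\beta\ge(1-\alpha)/2$, both requirements hold when $L$ is large. If $\alpha>1/2$, this inequality is strict, and they hold for any constants once $h$ is small. Finally, $\beta\ge1/4$ gives $h^{1/2-\beta}\ge h^\beta$, so the minimum is at least $ch^\beta$. The hypotheses are symmetric in the two subdomains, which gives the last claim. ∎

### 4.2 Optimality of the exponents

To bound the convergence factor from below, we test (2) with a potential in $\Omega_2$ and a flux in $\Omega_1$, both concentrated at a scale $r\in[h,1]$. We use one of the weights
$$w=Cr^{1-d/2}(1+|x|/r)^{-d}\qquad\text{or}\qquad w=C(1+|\bar x|/r)^{-2},$$
where $\bar x$ consists of two Cartesian coordinates. Both are comparable to a constant on each ball of radius $r$, and they satisfy $\int_\Omega w^2\le Cr^2$ and $\int_\Gamma w^2\le Cr$.

**Lemma 3.** *Let $U\in C^2(\overline\Omega_2)\cap X_2$ and $\sigma\in C^1(\overline\Omega_1)^d$ satisfy*
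$$|U|+r|\nabla U|+r^2|D^2U|\le w,\qquad r|\sigma|\le w,\qquad \int_{\Omega_1}(\operatorname{div}\sigma)^2\le Cr .$$
*Set $P=\langle U,\sigma\cdot n_1\rangle$, $E_2=\int_{\Omega_2}|\nabla U|^2$ and $E_1=\int_{\Omega_1}|\sigma|^2$. If (2) holds with $0<\theta\le C$ and $\nu,\tau\ge0$, then*
$$2P-E_2-\theta E_1\le C\Big(r+\nu r+\frac{\tau}r+\frac hr\Big).\tag{12}$$

*Proof.* Test (2) with the projection $g_h$ of $g=\sigma\cdot n_1$, for which $\|g_h\|^2\le C/r$. By (1) and the divergence theorem,
$$\langle S_1^{-1}g_h,g_h\rangle\le E_1+\eta^{-1}\int_{\Omega_1}(\operatorname{div}\sigma)^2\le E_1+Cr .$$
For the left-hand side of (2), take as $V$ in (1) the nodal interpolant of $U$. Then $|U-V|\le Chw/r$ everywhere. Moreover, $|\nabla(U-V)|\le Chw/r^2$ outside the layer and $|\nabla(U-V)|\le Cw/r$ in it. The integral of $w^2$ over the layer is at most $Chr$. It follows that
$$\langle g,V\rangle=P+O(h/r),\qquad a_2(V)=E_2+O(h/r+r^2),\qquad\|V\|^2\le Cr,$$
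which proves (12). ∎

In particular, (9) and the choice $r=\sqrt h$ give
$$J+\delta_{12}E_1\le C\,\frac{\sqrt h}{\delta_{12}},\qquad J:=2P-E_2-E_1 .\tag{13}$$

For $d=3$, suppose that the geometry is locally invariant in one direction. We may then multiply a two-dimensional pair $(U,\sigma)$ by a fixed cutoff in that direction with unit $L^2$ norm. This leaves $P$ and $E_1$ unchanged and alters $E_2$ by $O(r^2)$. In such cases it suffices to treat $d=2$.

**Theorem 3.** *Let $\Gamma$ be a $C^{1,\alpha}$ interface.*

- *If $\alpha\ge1/2$, then $\gamma\asymp h^{1/4}$.*
- *If $\alpha<1/2$ and, near one of its points, $\Gamma$ is the graph of $|x_1|^{1+\alpha}$, then $\gamma\asymp h^{(1-\alpha)/2}$.*

*Proof.* By Theorems 1 and 2, only upper bounds for $\delta_{12}$ and $\delta_{21}$ are needed. The argument for the two is the same.

Choose coordinates $(x',y)$ in a ball of small radius $r_0$, centered on $\Gamma$, such that $\Omega_2$ lies above the graph $y=\varphi(x')$, with
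$$|\varphi(x')|\le\min\{C|x'|^{1+\alpha},|x'|/2\}.$$
Let $Z\neq0$ be harmonic outside the point $(0,-1)$ and homogeneous of degree $-d$ about it. An example is a second derivative of the fundamental solution. Set $Z^*(x',y)=Z(x',-y)$. With a fixed cutoff $\chi$ supported in the ball and equal to one near its center, define
$$U=\chi\,r^{1-d/2}Z(x/r),\qquad\sigma=\chi\,\nabla\big[r^{1-d/2}Z^*(x/r)\big].$$
This pair satisfies the hypotheses of Lemma 3, and $E_1\ge c$. Where $\chi\ne1$, the functions and their derivatives are $O(r^{1+d/2})$. The cutoff therefore contributes only $O(r^{2+d})$ to the integrals below.

For $\varphi=0$ and $\chi=1$, Green's formula gives $P=E_1=E_2$, and so $J=0$. By the divergence theorem, moving the interface from $y=0$ to $y=\varphi$ changes $J$ by
$$\int\!\!\int_0^{\varphi(x')}\big(2\operatorname{div}(U\sigma)+|\nabla U|^2-|\sigma|^2\big)\,dy\,dx' .$$
Rescale by $r$ and set $\varphi_r(x')=\varphi(rx')/r$, so that $|\varphi_r|\le Cr^\alpha|x'|^{1+\alpha}$. The integrand becomes
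$$2\nabla Z\cdot\nabla Z^*+|\nabla Z|^2-|\nabla Z^*|^2 .$$
At $y=0$ it equals $2(|\nabla_{x'}Z|^2-Z_y^2)$. For $|y|\le|x'|/2$, its $y$-derivative is $O((1+|x'|)^{-2d-3})$. Hence
$$J=2\int_{|x'|<r_0/r}\varphi_r\,\big(|\nabla_{x'}Z|^2-Z_y^2\big)(x',0)\,dx'+O(r^{2\alpha}).\tag{14}$$

In particular, $|J|\le Cr^\alpha$. If $\alpha\ge1/2$, then (13) gives $c\,\delta_{12}\le Ch^{1/4}+C\sqrt h/\delta_{12}$. Thus $\delta_{12}\le Ch^{1/4}$, which proves the first claim.

For the second claim, let $d=2$ and $\varphi=\pm|x_1|^{1+\alpha}$, where the sign depends on the labeling of the subdomains. Take
$$Z=\operatorname{Re}\big[\zeta\,(x_1+iy+i)^{-2}\big],\qquad\zeta\in\{1,i\}.$$
At $y=0$ we have $Z_{x_1}^2-Z_y^2=4\zeta^2\operatorname{Re}(x_1+i)^{-6}$. With Euler's beta function $\mathrm B$,
$$\int_{\mathbb R}|x_1|^{1+\alpha}(x_1+i)^{-6}\,dx_1=2\cos\Big(\frac{\pi\alpha}2\Big)\,\mathrm B(2+\alpha,4-\alpha)>0 .$$
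Choose $\zeta^2$ to have the sign of $\varphi$. Then (14) gives $J\ge cr^\alpha=ch^{\alpha/2}$, and (13) yields $\delta_{12}\le Ch^{(1-\alpha)/2}$. ∎

### 4.3 Interfaces with corners

Suppose that, near some point, $\Omega_1$ and $\Omega_2$ coincide with plane sectors of angles $\omega_1$ and $\omega_2$, multiplied by a line if $d=3$. We distinguish two cases.

- At a *corner*, the point lies in $\Omega$ and $\omega_1+\omega_2=2\pi$. We set $R=\max\{\omega_1/\omega_2,\omega_2/\omega_1\}$.
- At a *junction*, the point lies on $\partial\Omega$. The sectors share one side on $\Gamma$, and their other sides lie on $\partial\Omega$. We set $R=\omega_2/\omega_1$.

**Theorem 4.** *Suppose that $\Gamma$ has a corner or a junction with $R>1$. Then $\gamma_{12}\asymp h^{1/2}$. Moreover, if $p\to\infty$, $qh\to0$ and $q/p\to0$ as $h\to0$, then*
$$\liminf_{h\to0}\rho(p,q)\ge R .$$

*Proof.* We may take $d=2$. Let $t=\log(|x|/r)$. At a corner, let $\xi\in[-1,1]$ be the normalized angle in each sector, oriented so that $\xi=\pm1$ denote the same rays on both sides. In $\Omega_i$, the Dirichlet integral of a function $V$ is
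$$\iint\Big(\frac{\omega_i}2V_t^2+\frac2{\omega_i}V_\xi^2\Big)\,d\xi\,dt .$$
We take $\sigma=\operatorname{curl}\psi$. Then $\operatorname{div}\sigma=0$, $E_1$ is the Dirichlet integral of $\psi$, and $|P|=\big|\int[U\psi_t]_{\xi=-1}^{\xi=1}\,dt\big|$.

Let $0\neq f\in C_c^\infty(\mathbb R)$, $I_1=\int f'^2$ and $I_2=\int f''^2$. Dilating $f$ makes $I_2/I_1$ arbitrarily small. We consider two pairs:
$$\begin{aligned}
U=f,\ \ \psi=\xi f':&\qquad |P|=2I_1,\quad E_2=\omega_2I_1,\quad E_1=\tfrac4{\omega_1}I_1+\tfrac{\omega_1}3I_2,\\
U=\xi f',\ \ \psi=f:&\qquad |P|=2I_1,\quad E_2=\tfrac4{\omega_2}I_1+\tfrac{\omega_2}3I_2,\quad E_1=\omega_1I_1 .
\end{aligned}$$
The ratio $P^2/(E_1E_2)$ approaches $\omega_1/\omega_2$ for the first pair and $\omega_2/\omega_1$ for the second.

At a junction, use the second pair with $\xi\in[0,1]$ and $\xi=0$ on $\partial\Omega$. Then $|P|=I_1$, $E_2=I_1/\omega_2+\omega_2I_2/3$ and $E_1=\omega_1I_1$, so the ratio approaches $\omega_2/\omega_1$.

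Fix $\ell\in[1,R)$ and a pair with $P^2>\ell E_1E_2$. After multiplying $U$ by $P/E_2$, we have
$$2P-E_2-\ell E_1=c_\ell>0,$$
with $c_\ell$ independent of $r$. For small $r$, this pair satisfies the hypotheses of Lemma 3.

With $\ell=1$, inequality (13) gives $\delta_{12}\le C\sqrt h$. Since $\delta_{12}\ge\sqrt h$, Theorem 1 proves the first claim.

For the second claim, suppose that $\rho<\ell$ along a sequence $h\to0$. By Proposition 1(a), inequality (2) holds with $\theta\le\ell$, $\nu\le Cq$ and $\tau\le C/p$. The hypotheses allow us to choose $r$ with
$$\max\{h,1/p\}\ll r\ll\min\{1,1/q\}.$$
The right-hand side of (12) then tends to zero, whereas its left-hand side is at least $c_\ell$. This contradiction holds for every $\ell<R$. ∎

**Remark 2.** At a corner, $R$ does not depend on the labeling of the subdomains. One corner with $\omega_1\ne\pi$ therefore gives $\gamma\asymp h^{1/2}$, the same order as with a single Robin parameter. It also makes the choice $p\asymp h^{-3/4}$, $q\asymp h^{-1/4}$ diverge on fine meshes, whichever subdomain receives the larger parameter. For a right angle, $\liminf\rho\ge3$.

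The same conclusions hold for a square cut by an oblique line through two opposite sides. The two junctions have angles $(\omega,\pi-\omega)$ and $(\pi-\omega,\omega)$, so each labeling has a junction with $R>1$.

## 5 Conclusions

We have determined the order of the optimal convergence factor of the two-sided Robin method for two subdomains with a Lipschitz interface: it is given by the single inequality (9). The exponent $1/4$ predicted by Fourier analysis holds on all $C^{1,\alpha}$ interfaces exactly when $\alpha\ge1/2$. Below this threshold the gain over a single parameter can deteriorate, and one corner removes it entirely.

These results concern the classical stationary iteration, and they identify exponents rather than leading constants. The lower bounds do not apply to relaxed variants such as [4] or to Krylov acceleration, and decompositions with cross points are not covered.
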